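\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{dfn}[lem]{Definition}

\newcommand{\ZF}{\operatorname{\mathbb{Z}F}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Cor}{\operatorname{Cor}}
\newcommand{\wCor}{\widetilde{\operatorname{Cor}}}
\newcommand{\wZ}{\widetilde{\mathbb{Z}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Os}{\mathcal{O}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\MW}{\mathrm{MW}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\Nis}{\mathrm{Nis}}
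\newcommand{\id}{\mathrm{id}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\thom}{\operatorname{th}}
\newcommand{\qf}[1]{\langle #1\rangle}

\title{Framed and MW-transfers without homotopy invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare framed and Milnor--Witt correspondences before $\A^1$-homotopies are divided out. Over an infinite perfect field of characteristic not $2$ we prove that every finite Milnor--Witt correspondence is, Nisnevich locally, an integral combination of framed ones. We identify the sheaf of Milnor--Witt correspondences with a universal quotient of the sheaf of linear framed correspondences. It follows that sheaves with MW-transfers form a full subcategory of linear framed sheaves, and we describe this subcategory. The comparison theorem of Ananyevskiy and Neshitov is the homotopy invariant case.
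\end{abstract}
\maketitle

\section{Introduction}

Voevodsky's framed correspondences \cite{V}, on which Garkusha and Panin built the theory of framed motives \cite{GP,GPhi}, are complete intersections that are finite over the source and come with chosen equations. The finite Milnor--Witt correspondences of Calm\`es and Fasel \cite{CF} are cycles with quadratic coefficients. Their supports carry no scheme structure and may have arbitrary singularities. Passing from a system of equations to its quadratic cycle gives a functor $\D\colon\ZF_*(k)\to\wCor_k$ \cite{AN,DF}.

Ananyevskiy and Neshitov \cite{AN} proved that $\D$ induces an isomorphism $\HH_0^{\ZF}(X)\cong\HH_0^{\MW}(X)$ for every smooth $X$. Equivalently, the framed transfers on a homotopy invariant stable $\ZF_*$-sheaf extend uniquely to MW-transfers. These sheaves were later described as effective homotopy modules by Bachmann and Yakerson \cite{BY}, and through transfers along field extensions by Feld \cite{Feld}. The functor $\D$ was expressed through fundamental classes in \cite{EHKSY2}, and MW-motives were compared with motivic spectra in \cite{BF,EK}. All the equivalences in these papers require homotopy invariance. Here we remove that hypothesis.

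Call a sheaf \emph{generically injective} if its restriction maps to dense open subsets are injective. Call a $\ZF_*$-sheaf \emph{strongly stable} if every framed correspondence of degree one whose Jacobian is a square acts as its underlying morphism of schemes (Definition~\ref{dfn:strong}). Ordinary stability asks this only for the suspensions $\sigma_X$. Homotopy invariant stable $\ZF_*$-sheaves have both properties. So do the additive group with its trace maps and the sheaf $\wZ(X)$ associated with $\wCor(-,X)$.

\begin{thm}[{Theorem~\ref{thm:surj} and Corollary~\ref{cor:universal}}]\label{intro:A}
For every smooth $X$ the morphism $\D\colon\ZF(X)_{\Nis}\to\wZ(X)$ is an epimorphism of Nisnevich sheaves. It identifies $\wZ(X)$ with the largest generically injective strongly stable quotient of $\ZF(X)_{\Nis}$.
\end{thm}

\begin{thm}[{Theorem~\ref{thm:main}}]\label{intro:B}
The forgetful functor from all sheaves with MW-transfers to $\ZF_*$-sheaves is fully faithful. A generically injective $\ZF_*$-sheaf admits compatible MW-transfers if and only if it is strongly stable. An arbitrary $\ZF_*$-sheaf admits them if and only if it is a quotient of a generically injective strongly stable one.
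\end{thm}

\noindent
So uniqueness of MW-transfers needs no hypothesis at all. For existence, generic injectivity cannot be dropped and strong stability cannot be weakened to stability (Remark~\ref{rem:sharp}). The same arguments apply to Voevodsky's finite correspondences (Corollary~\ref{cor:voe}). In that setting the closest earlier result we know is Kelly's passage from traces to transfers \cite{Kelly}, which uses topologies in which blow-ups are covers.

Dividing by homotopies, we recover the theorem of \cite{AN} and gain one degree.

\begin{cor}[{Corollary~\ref{cor:homology}}]
For every smooth $X$ the morphism $\HH_i^{\ZF}(X)\to\HH_i^{\MW}(X)$ is an isomorphism for $i=0$ and an epimorphism for $i=1$.
\end{cor}

\noindent
With the exponential characteristic inverted, the case $i=1$ can also be deduced from \cite{BF,EK}.

Section~\ref{sec:prelim} collects the definitions and the facts that we quote. In section~\ref{sec:ci} we prove the surjectivity in Theorem~\ref{intro:A}. It rests on a quadratic analogue, with a general position condition, of the theorem of Claborn and Fossum \cite{ClF} that cycles on an affine space are combinations of complete intersections. The proof uses the classical cone and monoid construction and a projection in the style of Quillen and Gabber. In section~\ref{sec:or} we show that a framed correspondence acts only through its oriented support. We do this by smoothing the support, an idea taken from \cite{Nesh,EHKSY1}. In section~\ref{sec:field} we find all relations between oriented supports over a field. Homotopies are replaced there by the principle behind relative cycles \cite{SV}: two families with the same generic fiber have equivalent special fibers. The identities between polynomials in that section are modeled on those that Neshitov \cite{Nesh} obtains by homotopies, and the induction on the degree is that of Bass and Tate \cite{BT}. Sections~\ref{sec:main} and~\ref{sec:homology} derive the results stated above.

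Our conventions are these.
\vspace{0.05in}

\begin{tabular}{l|l}
$k$ & the base field: infinite, perfect, of characteristic $\neq2$\\
$\Sm_k$ & smooth quasi-projective $k$-schemes\\
$V(\phi)$ & the zero scheme of a tuple of functions $\phi$\\
$\K_*$ & either of the graded sheaves $\K_*^{\MW}$, $\K_*^{\mathrm M}$\\
$P_{\Nis}$ & the sheaf associated with a presheaf $P$\\
sheaf & Nisnevich sheaf of abelian groups
\end{tabular}
\vspace{0.05in}

\noindent
Presheaves are extended to essentially smooth schemes by taking colimits. All fields and all henselian local schemes that occur as sources of correspondences are essentially smooth over $k$.

\section{Strongly stable $\ZF_*$-sheaves}\label{sec:prelim}

\begin{dfn}[{\cite{V,GP}}]
For $U,X\in\Sm_k$ an element of $\Fr_n(U,X)$ is a quadruple $a=(Z,W,\phi,g)$, taken up to shrinking $W$, in which
\begin{enumerate}
\item $Z\subset\A^n_U$ is a closed subscheme finite over $U$, called the support,
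\item $W$ is an \'etale neighborhood of $Z$ in $\A^n_U$,
\item $\phi\colon W\to\A^n$ satisfies $V(\phi)=Z$,
\item $g\colon W\to X$ is a morphism.
\end{enumerate}
The support is flat and a local complete intersection (lci) over $U$. For $b\in\Fr_l(X,Y)$ the composite $b\circ a$ has neighborhood $W_a\times_XW_b$ and framing $(\phi_a,\phi_b)$. The group $\ZF_n(U,X)$ is generated by $\Fr_n(U,X)$ subject to additivity for disjoint unions of supports, and the groups $\bigoplus_n\ZF_n(U,X)$ are the morphisms of $\ZF_*(k)$. A $\ZF_*$-presheaf is an additive presheaf on this category.

For a unit $u$ on $X$ let $\qf u\in\Fr_1(X,X)$ be given by the function $ux$ on $\A^1_X$ and the projection. Put $\sigma_X=\qf1$. A $\ZF_*$-presheaf is \emph{stable} if all $\sigma_X$ act as the identity. The colimit of the presheaves $\ZF_n(-,X)$ along $a\mapsto\sigma_X\circ a$ is denoted $\ZF(X)$.
\end{dfn}

\begin{rem}\label{rem:hensel}
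Let $S$ be henselian local. We use three standard facts.
\begin{enumerate}
\item For $a\in\Fr_n(S,X)$ the henselization of $\A^n_S$ along $Z$ is a finite disjoint union of henselian local schemes. Hence $a$ lifts along every Nisnevich cover of $X$, with the same $Z$ and $\phi$.
\item For a $\ZF_*$-presheaf $P$ there is a unique $\ZF_*$-structure on $P_{\Nis}$ compatible with $P\to P_{\Nis}$ \cite{V,GPhi}.
\item Let $W\to\A^n_S$ be \'etale and separated, and let $\phi\colon W\to\A^n$ be a morphism. Take finitely many isolated points of the closed fiber of $V(\phi)$ that map to distinct points of $\A^n_S$ with trivial residue extensions. The local schemes of $V(\phi)$ at these points form an open and closed subscheme $Z$ finite over $S$. It embeds in $\A^n_S$ by Nakayama's lemma, and an open subset of $W$ is an \'etale neighborhood of $Z$ on which $V(\phi)=Z$.
\end{enumerate}
\end{rem}

\begin{rem}\label{rem:K}
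We quote the following properties of cohomology with supports on smooth schemes; see \cite[Chapter~5]{Morel} and \cite{Fasel}.
\begin{enumerate}
\item The groups $H^i_Z(Y,\K_n)$ are homotopy invariant, satisfy \'etale excision, and vanish for $i<\operatorname{codim}Z$. In particular components of $Z$ of codimension $>n$ do not affect $H^n_Z(Y,\K_n)$. Sections of $\K_n$ are determined by their generic values, and $H^1(\Spec\Os_{Y,y},\K_n)=0$.
\item A tuple $\phi$ of $n$ functions has a Thom class $\thom(\phi)\in H^n_{V(\phi)}(Y,\K_n)$. These classes are multiplicative and compatible with pullbacks, and $\thom(\phi_1)$ is the boundary of the symbol $[\phi_1]$. Multiplying $\phi_1$ by a unit $u$ multiplies $\thom(\phi)$ by $\qf u$. If $\phi$ is a regular system of parameters at $y$, then $\thom(\phi)$ is a basis of the $\K_0(k(y))$-module $H^n_y(Y,\K_n)$.
\item Let $p\colon\A^1_S\to S$ be the projection and let $Z\subset\A^1_S$ be closed and finite over $S$. There is a pushforward
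\[
p_*\colon H^n_Z(\A^1_S,\K_n)\to H^{n-1}_{p(Z)}(S,\K_{n-1})
\]
compatible with restriction to open subsets of $S$. If $Z$ lies on the graph $x=f$ of a function, then $p_*$ is inverse to $\beta\mapsto\thom(x-f)\cdot p^*\beta$.
\end{enumerate}
\end{rem}

\begin{dfn}[{\cite{CF,DF}}]\label{dfn:D}
For $X$ of dimension $d$ the group $\wCor(U,X)$ is the colimit of the groups $H^d_Z(U\times X,\K_d^{\MW}\otimes\omega_X)$ over closed subsets $Z$ finite over $U$. These are the morphisms of the category $\wCor_k$. The sheaf associated with a presheaf with MW-transfers has MW-transfers \cite[Proposition~1.2.11]{DF}. Put $\wZ(X)=\wCor(-,X)_{\Nis}$.

The functor $\D\colon\ZF_*(k)\to\wCor_k$ is given by
\[
\D(Z,W,\phi,g)=(\pi,g)_*\thom(\phi).
\]
Here $\pi\colon W\to U$ is the projection and $\omega_{W/U}$ is trivialized by the coordinates of $\A^n$. This is the construction of \cite[\S2]{DF}. In \cite{AN} one pushes forward the product of $\thom(\phi)$ with the class of the graph of $g$, which gives the same element by the projection formula. Replacing $\K_*^{\MW}$ by $\K_*^{\mathrm M}$ gives Voevodsky's category $\Cor_k$ and a functor $\ZF_*(k)\to\Cor_k$. Transfers on a $\ZF_*$-presheaf are called \emph{compatible} if they induce its $\ZF_*$-structure through the respective functor.
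\end{dfn}

\begin{dfn}\label{dfn:strong}
The \emph{Jacobian} of $a=(Z,W,\phi,g)\in\Fr_n(U,X)$ is
\[
J(a)=\det(\partial\phi_i/\partial x_j)\in\Os(Z).
\]
It is multiplicative under composition, and it is a unit exactly when $Z\to U$ is \'etale. We say that $a$ has \emph{degree one} if $Z\to U$ is an isomorphism. In this case $g|_Z$ defines a morphism $\bar a\colon U\to X$.

A $\ZF_*$-presheaf $M$ is called
\begin{itemize}
\item \emph{strongly stable} if $a^*=\bar a^*$ whenever $a$ has degree one and $J(a)$ is a square,
\item \emph{generically injective} if $M(U)\to M(U')$ is injective for every dense open $U'\subset U$.
\end{itemize}
\end{dfn}

\begin{lem}\label{lem:necessary}
Every presheaf with MW-transfers is strongly stable. The sheaves $\wZ(X)$ are generically injective.
\end{lem}
\begin{proof}
The presheaf $\wCor(-,X)$ is generically injective \cite[Lemma~4.6]{CF}. So is $\wZ(X)$, since its sections come locally from $\wCor(-,X)$ and its values on fields are the same.

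Let $a$ have degree one. Over a generic point of the source its support is a rational point $z$, and $\thom(\phi)=\qf{J(a)}\thom(x_1-z_1,\dots,x_n-z_n)$. If $J(a)$ is a square, then $\D(a)$ and the graph of $\bar a$ agree generically, hence everywhere.
\end{proof}

\section{Quadratic cycles as sums of complete intersections}\label{sec:ci}

\begin{lem}\label{lem:K1}
Let $R$ be a local ring of a smooth variety, and let $\Sigma\subset R$ be the complement of the union of a nonempty finite set of primes. Then the group $\K_1(\Sigma^{-1}R)$ is generated by the symbols $[f]$ with $f\in\Sigma$.
\end{lem}
\begin{proof}
Only $\K_1^{\MW}$ needs an argument. Put $R'=\Sigma^{-1}R$ and let $F$ be the fraction field. By \cite{MorelW} we have $\K_1^{\MW}(F)=F^\times\times_{I(F)/I^2(F)}I(F)$, with $[u]=(u,\qf u-1)$. Let $(f,w)$ be unramified over $R'$. Then $f$ is a unit of $R'$. The Gersten--Witt complex of a semilocal ring of a smooth $k$-variety is exact \cite{Balmer}, so $w$ comes from a form over $R'$. This form is diagonalizable and has even rank. Thus $w=\sum\pm(\qf{u_i}-1)$ with units $u_i$ of $R'$. Subtracting $\sum\pm[u_i]$ we may assume that $w=0$. Then $f$ is a square and $(f,0)=[f]$.

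So symbols of units generate. A unit of $R'$ has the form $a/b$ with $a,b\in\Sigma$, and
\[
[a/b]=[a]-\qf{ab}[b]=[a]+[ab]-[ab^2].\qedhere
\]
\end{proof}

\begin{lem}\label{lem:proj}
Let $Y$ be a smooth irreducible affine variety of dimension $d$ and let $y\in Y$ be a closed point. Let $Z\subset Y$ be reduced and closed of pure codimension $n$, where $2\leqslant n<d$. Let $T\subset Y$ be closed of dimension $\leqslant n$ with $Z\cap T=\{y\}$. Then there is a morphism $e=(p,x)\colon Y\to\A^{d-1}\times\A^1$ such that
\begin{enumerate}
\item $p$ is finite on $Z\cup T$, and $e$ is \'etale at $y$,
\item $y$ is the only point of $Z$ over $p(y)$, and $k(p(y))=k(y)$,
\item $e(Z)\cap e(T)$ is finite, and $\dim(p(Z)\cap p(T))\leqslant1$,
\item the support $B$ of the cokernel of $\Os_{\A^{d-1}}\to p_*\Os_Z$ has dimension $<d-n$, and $B\cap p(T)$ is finite.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\mathcal V$ be the space of polynomials of degree $\leqslant2$ in a finite set of generators of $k[Y]$. We show that a general $e\in\mathcal V^d$ works. Since $k$ is infinite, we may argue over $\bar k$. Property (1) is the usual property of general linear projections.

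The space $\mathcal V$ surjects onto the ring of functions of every subscheme of length $l\leqslant3$. So it is $r(l-1)$ independent linear conditions on an element of $\mathcal V^r$ to contract such a subscheme to a reduced point. Consequently, in a family of dimension $N$ of such subschemes, those contracted by a general element of $\mathcal V^r$ form a set of dimension $\leqslant N-r(l-1)$, which is empty if this number is negative.

The pairs of distinct points of $Z$ one of which lies over $y$ form a family of dimension $d-n<d-1$. None of them is contracted by $p$. Since $k$ is perfect, this gives (2). The pairs in $Z\times(T-y)$ form a family of dimension $\leqslant d$, which gives (3).

The singular locus $Z_{\mathrm{sing}}$ has dimension $<d-n$. The same count for $Z_{\mathrm{sing}}\times(T-y)$ shows that $p(Z_{\mathrm{sing}})\cap p(T)$ is finite. Over a point of $B$ the fiber of $Z$ has length at least $2$. So a point of $B-p(Z_{\mathrm{sing}})$ is the image of a contracted subscheme $\xi\subset Z-Z_{\mathrm{sing}}$ of length $2$. Such $\xi$ form a set of dimension at most
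\[
2(d-n)-(d-1)<d-n.
\]
The contracted subschemes $\xi\sqcup\{t\}$ with $t\in T-y$ form a set of dimension at most
\[
2(d-n)+n-2(d-1)=2-n\leqslant0.
\]
This proves (4).
\end{proof}

\begin{dfn}
Let $Y\in\Sm_k$, let $y\in Y$ be a closed point and let $T\subset Y$ be closed. For $n\geqslant1$ denote by $A^n(Y,y,T)$ the colimit of the groups $H^n_Z(Y',\K_n)$ over Zariski neighborhoods $Y'$ of $y$ and closed subsets $Z\subset Y'$ with $Z\cap T$ finite. An element is \emph{elementary} if it is an integral combination of classes $\thom(\phi)$ with $\phi\in\Os(Y')^n$ and $V(\phi)\cap T$ finite.
\end{dfn}

\begin{prop}\label{prop:ci}
Suppose that $Z\subset Y$ has codimension $\geqslant n$ and that $Z\cap T$ is finite. Then every $\alpha\in H^n_Z(Y,\K_n)$ becomes elementary in $A^n(Y,y,T)$.
\end{prop}
\begin{proof}
We use induction on $d=\dim_yY$. We may assume that $Z$ has pure codimension $n$ and contains $y$. Add $y$ to $T$. After shrinking, $Y$ is affine and irreducible, all components of $T$ contain $y$, and $Z\cap T=\{y\}$. As $Y$ is smooth, it follows that $\dim T\leqslant n$. If $n=d$, the claim follows from Remark~\ref{rem:K}(2).

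Suppose that $n=1$, and put $R=\Os_{Y,y}$. Over $R$ the class $\alpha$ is the boundary of some $\gamma\in\K_1(\Spec R-Z)$. Apply Lemma~\ref{lem:K1} to the zero ideal and the primes of the curves contained in $T$. None of these primes lies in $Z$. We get $\gamma=\sum\pm[f_i]$ with $f_i\in R$ nonzero on each of the curves. The equality holds on the complement of $Z\cup\bigcup V(f_i)$, since it holds generically. Taking boundaries gives $\alpha=\sum\pm\thom(f_i)$.

Now let $2\leqslant n<d$. Choose $e=(p,x)$ as in Lemma~\ref{lem:proj} and put $s=p(y)$. Restrict everything over a small affine neighborhood $S$ of $s$. By (1), (2) and Nakayama's lemma we may assume that $e$ is \'etale along $Z$ and embeds $Z$ in $\A^1_S$. By excision, near $Z$ the class $\alpha$ is the pullback of a class $\beta\in H^n_{e(Z)}(\A^1_S,\K_n)$. Write $p$ also for the projection of $\A^1_S$, and put
\[
Z_1=p(Z),\qquad \alpha_1=p_*\beta\in H^{n-1}_{Z_1}(S,\K_{n-1}).
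\]
The set $Z_1$ has codimension $n-1$ in $S$.

By (4) and prime avoidance there is $b\in\Os(S)$ that annihilates the cokernel of $\Os(S)\to\Os(Z)$ and is nonzero at the generic points of $Z_1$ and of the curves in $Z_1\cap p(T)$. Then $Z_2=Z_1\cap V(b)$ has codimension $\geqslant n$ in $S$, and $Z_2\cap p(T)$ is finite by (3). Choose $h\in\Os(S)$ with $bx=h$ on $Z$ and put $\psi=b(bx-h)$. As subsets of $\A^1_S$,
\begin{equation}\label{eq:monoid}
V(\psi)\cap\A^1_{Z_1}=e(Z)\cup\A^1_{Z_2}.
\end{equation}
Over $S-V(b)$ the set $e(Z)$ lies on the graph of $h/b$, and $\thom(\psi)=\qf{b^2}\thom(x-h/b)=\thom(x-h/b)$. By Remark~\ref{rem:K}(3) the class $\beta-\thom(\psi)\cdot p^*\alpha_1$ vanishes there. So it comes from a class with support $\A^1_{Z_2}$, and homotopy invariance gives
\[
\beta=\thom(\psi)\cdot p^*\alpha_1+p^*\alpha_2,\qquad \alpha_2\in H^n_{Z_2}(S,\K_n).
\]

Put $T_1=p(e(T)\cap V(\psi))$ and $T_2=p(T)$. We know that $Z_2\cap T_2$ is finite. By \eqref{eq:monoid} and (3) so is $Z_1\cap T_1$. By induction $\alpha_1$ is elementary in $A^{n-1}(S,s,T_1)$ and $\alpha_2$ is elementary in $A^n(S,s,T_2)$. Since $p$ is finite on $T$, there are homomorphisms
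\begin{gather*}
\thom(\psi\circ e)\cdot p^*\colon A^{n-1}(S,s,T_1)\to A^n(Y,y,T),\\
p^*\colon A^n(S,s,T_2)\to A^n(Y,y,T).
\end{gather*}
Both preserve elementary classes, so $\alpha$ is elementary.
\end{proof}

\begin{thm}\label{thm:surj}
For $X\in\Sm_k$ and $S=\Spec\Os^h_{U,u}$, where $u$ is any point of $U\in\Sm_k$, the maps
\[
\ZF(X)(S)\to\wCor(S,X),\qquad \ZF(X)(S)\to\Cor(S,X)
\]
are surjective.
\end{thm}
\begin{proof}
We treat the first map; for the second, use $\K^{\mathrm M}_*$. Replacing $U$ by an \'etale neighborhood of $u$, we start with $\alpha\in\wCor(U,X)$ supported on $Z$. The finitely many points of $Z$ over $u$ map to an affine open subset of $X$. After shrinking $U$ we may therefore assume that $X$ is closed in $\A^N$ with $N\geqslant1$.

Split the normal sequence of this embedding and consider the map $(x,v)\mapsto x+v$ from the normal bundle to $\A^N$. It is \'etale on an open neighborhood $Y$ of the zero section $i\colon X\to Y$. The section $i$ has a retraction, so it suffices to lift
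\[
i\circ\alpha\in H^N_Z(U\times Y,\K_N).
\]
Here $\omega_Y$ is trivialized by $Y\to\A^N$. Over $S$ this class is a sum of classes $\alpha_z$ with local supports, one for each point $z\in Z$ over $u$.

Fix $z$. Choose a closed point $y\in U\times Y$ in its closure, and let $T$ be the fiber of $U\times Y\to U$ through $y$. By Proposition~\ref{prop:ci}, on a neighborhood $Y'$ of $y$ we have
\[
i\circ\alpha=\sum_j\pm\thom(\phi^{(j)})\quad\text{in }H^N_\Gamma(Y',\K_N),
\]
where $\Gamma$ is closed in $Y'$, contains all the supports, and is quasi-finite over $U$ at $y$. Shrinking $Y'$, we make $\Gamma$ quasi-finite over $U$. Every neighborhood of $y$ contains $z$. Over $S$ the local scheme of $\Gamma$ at $z$ is open and closed in $\Gamma_S$ and finite over $S$, so we may restrict the equality to this component.

The point $z$ lies on $U\times X$, so it has the same residue field as its image in $\A^N_U$. By Remark~\ref{rem:hensel}(3), the component of $V(\phi^{(j)})_S$ at $z$, if there is one, defines together with the projection to $Y$ an element $a_j\in\Fr_N(S,Y)$. Otherwise put $a_j=0$. For $a_j$ the map $(\pi,g)$ is an open embedding, so $\D(a_j)$ is the component of $\thom(\phi^{(j)})$ at $z$. Hence $\alpha_z=\sum\pm\D(a_j)$.
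\end{proof}

\section{Framings and orientations}\label{sec:or}

In this section $M$ is a generically injective strongly stable $\ZF_*$-sheaf and $X\in\Sm_k$.

\begin{dfn}
An \emph{oriented correspondence} from $S$ to $X$ is a triple $(Z,\theta,g)$. Here $Z$ is a finite flat lci $S$-scheme, $\theta$ is a generator of the relative dualizing sheaf $\omega_{Z/S}$, and $g\colon Z\to X$ is a $k$-morphism. Two triples are \emph{similar} if their schemes are isomorphic over $S\times X$ in such a way that the orientations differ by the square of a unit.

A framed correspondence $a=(Z,W,\phi,g)$ has the underlying oriented correspondence $(Z,\theta,g|_Z)$ with
\[
\theta=\frac{dx_1\wedge\dots\wedge dx_n}{\phi_1\wedge\dots\wedge\phi_n}.
\]
Signs are normalized so that $\theta=J(a)^{-1}$ when $Z$ is \'etale over $S$.
\end{dfn}

\begin{lem}\label{lem:lift}
Over a henselian local $S$ every oriented correspondence underlies a framed one.
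\end{lem}
\begin{proof}
Embed $Z$ in $\A^n_S$ with $n\geqslant1$, and let $W$ be the henselization along $Z$. Its components are local, so the ideal of $Z$ has $n$ generators. Multiplying the first by a unit, we obtain the prescribed orientation. A map from a closed subscheme of a henselian local scheme to the smooth scheme $X$ extends to the whole scheme: lift \'etale coordinates and apply Hensel's lemma. So $g$ extends to $W$. All the data descend to an \'etale neighborhood.
\end{proof}

\begin{lem}\label{lem:etale}
Let $F$ be a field, and let $a\in\Fr_n(F,X)$ and $a'\in\Fr_{n'}(F,X)$ have \'etale supports and similar underlying oriented correspondences. Then $a^*=a'^*\colon M(X)\to M(F)$.
\end{lem}
\begin{proof}
Identify both supports with $Z$ and fix an embedding $j\colon Z\to\A^l_F$. Write $a=(Z,W,\phi,g)$. Replacing $W$ by an open subset of $W\times_FZ$, we get a retraction $r\colon W\to Z$ over $F$. Through $r$ the data $(W,\phi,g)$ define a correspondence $c\in\Fr_n(Z,X)$ of degree one, with $J(c)=J(a)$ and $\bar c=g|_Z$. Define $c'$ from $a'$ in the same way.

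The three correspondences $c\circ\qf{J(a)}$, $c'\circ\qf{J(a)}$ and $\qf{J(a)}\circ\qf{J(a)}$ have square Jacobians. So the first two act on $M$ in the same way, and $\qf{J(a)}^*$ is invertible. Thus $c^*=c'^*$.

Let $t$ be the coordinate on $\A^1_F$ and let $v$ be the tuple of coordinates on $\A^l$. Define $H\in\Fr_{l+n}(\A^1_F,X)$ by the neighborhood $\A^1\times\A^l\times W$, the framing
\[
(t,v,w)\mapsto\bigl(v-t\cdot j(r(w)),\ \phi(w)\bigr)
\]
and the map $g(w)$. At $t=0$ it equals $a\circ\sigma^l$. Over $t\neq0$ it equals $c\circ\tau$, where $\tau\in\Fr_l(\A^1_F-0,Z)$ has support $t\cdot j(Z)$ and is given near it by the framing $v-tj$ on $\A^l\times Z$ and the projection to $Z$. In the same way $a'$ gives $H'$, with the same $\tau$.

For $m\in M(X)$ the sections $H^*m$ and $H'^*m$ agree over $t\ne0$. By generic injectivity they are equal. Restricting to $t=0$ and using stability we get $a^*m=a'^*m$.
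\end{proof}

\begin{prop}\label{prop:indep}
Lemma~\ref{lem:etale} holds without the assumption that the supports are \'etale.
\end{prop}
\begin{proof}
Write $a=(Z,W,\phi,g)$ and $a'=(Z,W',\phi',g')$, with $W$ separated. Let $P$ be the affine space over $F$ of affine linear maps $\ell\colon\A^n\to\A^n$, and let $S$ be its henselization at $0$. By Remark~\ref{rem:hensel}(3) the framing $\phi+\ell$ and the map $g$ define $\tilde a\in\Fr_n(S,X)$ with closed fiber $a$. Let $\widetilde Z$ be its support.

Eliminating the constant term of $\ell$ identifies $V(\phi+\ell)\subset W\times P$ with the product of $W$ and the space of $n\times n$ matrices. On this product the Jacobian vanishes on a subset of dimension $<n+n^2=\dim P$. So $\widetilde Z$ is \'etale over the generic point of $S$.

We now deform $a'$ with the same support. Lift the embedding $Z\subset\A^{n'}_F$ to a morphism $\widetilde Z\to\A^{n'}_S$. It is a closed embedding by Nakayama's lemma. Let $\widetilde W'$ be the henselization of $\A^{n'}_S$ along $\widetilde Z$, and regard $\phi'$ and $g'$ as defined on its closed fiber $W'_0$. Since $\widetilde Z$ is flat over $S$, the tuple $\phi'$ lifts to a tuple of generators of the ideal of $\widetilde Z$. The maps $g'\colon W'_0\to X$ and $g\colon\widetilde Z\to X$ agree on $W'_0\cap\widetilde Z=Z$. They glue to a map on $W'_0\cup\widetilde Z$, which extends to $\widetilde W'$ as in Lemma~\ref{lem:lift}. This gives $\tilde a'\in\Fr_{n'}(S,X)$ with closed fiber $a'$.

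The ratio of the two orientations of $\widetilde Z$ is a square on the closed fiber, hence a square by Hensel's lemma. By Lemma~\ref{lem:etale} the sections $\tilde a^*m$ and $\tilde a'^*m$ agree at the generic point of $S$. So they agree on $S$, and we restrict to the closed point.
\end{proof}

\begin{dfn}
By Lemma~\ref{lem:lift} and Proposition~\ref{prop:indep}, an oriented correspondence $\zeta$ from a field $F$ to $X$ induces a map $\zeta^*\colon M(X)\to M(F)$. Let $\Q(F,X)$ be the free abelian group on the similarity classes of such $\zeta$, divided by the combinations that act by zero on every generically injective strongly stable sheaf. Disjoint unions become sums in this group. By Lemma~\ref{lem:necessary}, the action on $1_X\in\wZ(X)(X)$ factors $\D$ as
\[
\bigoplus_n\ZF_n(F,X)\to\Q(F,X)\to\wCor(F,X).
\]
\end{dfn}

\begin{lem}\label{lem:sp}
Let $O$ be the henselization of $F[t]$ at $t=0$ and let $F'$ be its fraction field. If an integral combination of oriented correspondences over $O$ has generic fiber zero in $\Q(F',X)$, then its closed fiber is zero in $\Q(F,X)$.
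\end{lem}
\begin{proof}
Choose framed lifts by Lemma~\ref{lem:lift} and use that $M(O)\to M(F')$ is injective.
\end{proof}

\section{Correspondences over a field}\label{sec:field}

Fix a field $F$ and $X\in\Sm_k$. We keep the notation $O$, $F'$, $t$ of Lemma~\ref{lem:sp}.

\begin{dfn}
An \emph{oriented curve} is an affine lci curve $C$ over $F$ with a generator $\vartheta$ of $\omega_{C/F}$ and a $k$-morphism $g\colon C\to X$. For a nonzerodivisor $f\in\Os(C)$, adjunction gives an orientation $\vartheta/f$ of $V(f)$. Put
\[
\{f\}_C=(V(f),\vartheta/f,g)\in\Q(F,X).
\]
Suppose that $f_t\in\Os(C_O)$ reduces to $f$. The components of $V(f_t)$ that meet the closed fiber form a finite flat lci $O$-scheme, oriented by $\vartheta/f_t$. We call it \emph{the family of $f_t$}. Its closed fiber represents $\{f\}_C$. An oriented correspondence whose scheme is the spectrum of a field is called an \emph{oriented point}.
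\end{dfn}

\begin{lem}\label{lem:regular}
If $C$ is regular, then the component of $\{f\}_C$ at a point $z$ is a sum of oriented points of the form $(z,\theta,g|_z)$.
\end{lem}
\begin{proof}
After shrinking $C$ we have $f=u\varpi^r$, where $u$ is a unit and $V(\varpi)=z$. Choose distinct $\lambda_1,\dots,\lambda_r\in k$ and put $d_i=\prod_{j\neq i}(\lambda_i-\lambda_j)$. Consider
\[
f_t=u\prod_{i=1}^r(\varpi-\lambda_it^2).
\]
Over $F'$ the factors have disjoint zero schemes. On the $i$-th of them the remaining factors, together with $u$, equal $ud_it^{2r-2}$. So the generic fiber of the family of $f_t$ is similar to the disjoint union of the generic fibers of the families of $ud_i(\varpi-\lambda_it^2)$. Lemma~\ref{lem:sp} gives $\{f\}_C=\sum_i\{ud_i\varpi\}_C$.
\end{proof}

\begin{lem}\label{lem:points}
The group $\Q(F,X)$ is generated by oriented points.
\end{lem}
\begin{proof}
Let $\zeta=(Z,\theta,g)$ with $Z$ local. Embed $Z$ in $\A^n_F$, $n\geqslant1$, and choose polynomials $\phi_1,\dots,\phi_n$ that define $Z$ in an open set $W$. The linear system spanned by all $\phi_i$ and $x_j\phi_i$ defines an immersion of $W-Z$ into a projective space. By Bertini's theorem, $n-1$ general members cut out a curve $C$ that is smooth outside $Z$. Together with one more general member $f$ they generate the ideal of $Z$ near $Z$. The curve $C$ is lci and generically reduced, hence reduced. Replace $C$ by an affine \'etale neighborhood of $Z$ to which $g$ extends and on which $V(f)=Z$. After shrinking it, we may choose $\vartheta$ so that $\zeta=\{f\}_C$.

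Let $\widetilde C\to C$ be the normalization. It is an isomorphism outside $Z$. Shrinking $C$ again, we choose a generator $\tilde\vartheta$ of $\omega_{\widetilde C/F}$. The ratio $\tilde\vartheta/\vartheta$ is a unit outside the preimage of $Z$. For large $N$ the function $c=f^{2N}\tilde\vartheta/\vartheta$ is regular on $\widetilde C$, and $f$ is nilpotent on $V(c)$.

Consider the family of $c\,(f+t^2)$ on $\widetilde C$. Its generic fiber is the disjoint union of two parts. On the first $f=-t^2$ is invertible. So this part is similar to the generic fiber of the family of $f+t^2$ on $C$. The second part is $V(c)_{F'}$, on which $f+t^2=t^2(1+f/t^2)$ is a square, because $f$ is nilpotent and $2$ is invertible. So this part is similar to the generic fiber of the constant family of $c$. Lemma~\ref{lem:sp} gives
\[
\{f\}_C=\{cf\}_{\widetilde C}-\{c\}_{\widetilde C},
\]
and Lemma~\ref{lem:regular} applies to the right-hand side.
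\end{proof}

\begin{lem}\label{lem:line}
Let $(\Spec L,\theta,g)$ be an oriented point. Orient $C=\Spec L[z]$ by $dz\otimes\theta$ and map it to $X$ through $\Spec L$. Then
\begin{enumerate}
\item $\{P\}_C$ depends only on the leading term of the polynomial $P\neq0$,
\item the rule $\qf u\mapsto\{uz\}_C$ defines a homomorphism $\GW(L)\to\Q(F,X)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $uz^r$ be the leading term of $P$. The polynomial $t^{2r}P(z/t^2)$ reduces to $uz^r$. The substitution $z\mapsto t^2z$ identifies the generic fiber of its family with that of the constant family of $P$, and changes the orientation by $t^{2-2r}$. Apply Lemma~\ref{lem:sp}.

(2) Write $(u)=\{uz\}_C$. This depends only on $u$ modulo squares. A simple root $a\in L$ of $P$ contributes $(P'(a))$ to $\{P\}_C$. Applying (1) to $z(uz-a)$ we get
\[
\{uz^2\}_C=(a)+(-a)\qquad\text{for all }u,a\in L^\times.
\]
Call this element $h$. Since $z+1$ is a square modulo $z^2$, the polynomial $uz^2(z+1)$ gives $\{uz^3\}_C=h+(u)$. Let $a$, $b$ and $u=a+b$ be nonzero. The polynomial $uz(z-a)(z+b)$ gives
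\[
h+(a+b)=(-ab(a+b))+(a)+(b),
\]
that is, $(a)+(b)=(a+b)+(ab(a+b))$. We have checked all the relations in Witt's presentation of the group $\GW(L)$ \cite[Lemma~3.9]{Morel}.
\end{proof}

\begin{prop}\label{prop:field}
The map $\Q(F,X)\to\wCor(F,X)$ is an isomorphism.
\end{prop}
\begin{proof}
Choose an orientation of each closed point $x$ of $X_F$. Lemma~\ref{lem:line}(2) gives a homomorphism
\[
\rho\colon\bigoplus_x\GW(F(x))\to\Q(F,X).
\]
The group $\wCor(F,X)$ is the direct sum over all $x$ of free $\GW(F(x))$-modules of rank one. In a framed lift of the oriented point $x$, the framing is a regular system of parameters and the support maps isomorphically onto $x$. By Remark~\ref{rem:K}(2) its image under $\D$ is a basis of the summand at $x$. Multiplying the orientation by $u$ multiplies this image by $\qf u$. So the composite of $\rho$ with $\Q(F,X)\to\wCor(F,X)$ is bijective, and it remains to show that $\rho$ is onto.

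By Lemma~\ref{lem:points} it suffices to treat an oriented point $\zeta=(\Spec L',\theta,g)$. Let $x$ be its image in $X_F$. We use induction on $[L':F(x)]$, the case of degree one being clear. Choose a field $F(x)\subset L\subsetneq L'$ with $L'=L[z]/(P)$. Orient $\Spec L$, and let $(C,\vartheta)$ be the line of Lemma~\ref{lem:line}. There is a nonzero $G\in L[z]$ with $\deg G<\deg P$ such that $\theta=\vartheta/(GP)$ on $V(P)$.

Then $\zeta$ is the difference between $\{GP\}_C$ and the components of $\{GP\}_C$ at the zeros of $G$. By Lemma~\ref{lem:line}(1), $\{GP\}_C$ has the form $\{uz^r\}_C$. Lemma~\ref{lem:regular} now expresses $\zeta$ through oriented points located at the origin and at the zeros of $G$. All of them have smaller degree over $F(x)$.
\end{proof}

\section{Milnor--Witt transfers on framed sheaves}\label{sec:main}

\begin{lem}\label{lem:glue}
A $\ZF_*$-sheaf $M$ admits compatible MW-transfers if and only if $a^*=0$ for every morphism $a$ of $\ZF_*(k)$ with $\D(a)=0$. Such transfers are unique, and they commute with all morphisms of $\ZF_*$-sheaves. The same holds for $\Cor_k$ in place of $\wCor_k$.
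\end{lem}
\begin{proof}
The condition is clearly necessary. By Theorem~\ref{thm:surj} every MW-correspondence is locally of the form $\D(a)$. This gives uniqueness and the claim about morphisms.

Assume the condition and let $m\in M(X)$. The map $a\mapsto a^*m$ factors through the presheaf image of $\D$, whose associated sheaf is $\wZ(X)$. This defines $\alpha^*m$ for all $\alpha\in\wCor(U,X)$, additively in $\alpha$ and $m$.

We must check that $(\alpha\circ\beta)^*m=\beta^*\alpha^*m$ for $\beta\in\wCor(S,U)$, and we may take $S$ henselian local. Choose a Nisnevich cover $q\colon U'\to U$ with $\alpha\circ q=\D(a)$. By Theorem~\ref{thm:surj} and Remark~\ref{rem:hensel}(1) we have $\beta=\D(q\circ b)$ for some $b$. Then $\alpha\circ\beta=\D(a\circ b)$, and both sides equal $b^*a^*m$. The proof for $\Cor_k$ is identical.
\end{proof}

\begin{thm}\label{thm:main}
\leavevmode
\begin{enumerate}
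\item The forgetful functor from sheaves with MW-transfers to $\ZF_*$-sheaves is fully faithful.
\item A generically injective $\ZF_*$-sheaf admits compatible MW-transfers if and only if it is strongly stable.
\item A $\ZF_*$-sheaf admits compatible MW-transfers if and only if it is a quotient of a generically injective strongly stable $\ZF_*$-sheaf.
\end{enumerate}
\end{thm}
\begin{proof}
Part (1) is contained in Lemma~\ref{lem:glue}.

(2) Necessity is Lemma~\ref{lem:necessary}. Let $M$ be generically injective and strongly stable, and let $a$ be a morphism from $U$ to $X$ with $\D(a)=0$. By Proposition~\ref{prop:field} the class of $a$ in $\Q(F,X)$ is zero for the function field $F$ of each component of $U$. So $a^*m$ vanishes generically for every $m\in M(X)$, and hence vanishes. Apply Lemma~\ref{lem:glue}.

(3) A sheaf with MW-transfers is a quotient of a direct sum of sheaves $\wZ(X)$. Such a sum has both properties by Lemma~\ref{lem:necessary}. Conversely, let $M\to N$ be an epimorphism of $\ZF_*$-sheaves with $M$ generically injective and strongly stable. Then $M$ has MW-transfers by (2). They preserve the kernel by Theorem~\ref{thm:surj}. So they pass to the quotient presheaf and to its associated sheaf $N$. They are compatible by Remark~\ref{rem:hensel}(2).
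\end{proof}

\begin{cor}\label{cor:universal}
Every morphism of $\ZF_*$-presheaves from $\ZF(X)$ to a generically injective strongly stable sheaf $M$ factors uniquely through $\wZ(X)$.
\end{cor}
\begin{proof}
The morphism is $a\mapsto a^*m$, where $m$ is the image of $\id_X$. By Theorem~\ref{thm:main}(2) it extends to $\wZ(X)$, and by Theorem~\ref{thm:surj} the extension is unique.
\end{proof}

\begin{cor}\label{cor:voe}
The morphism $\wZ(X)\to\Cor(-,X)$ is an epimorphism of sheaves. Sheaves with Voevodsky's transfers form a full subcategory of $\ZF_*$-sheaves. A generically injective $\ZF_*$-sheaf belongs to it if and only if $a^*=\bar a^*$ for all $a$ of degree one.
\end{cor}
\begin{proof}
The first two claims follow from Theorem~\ref{thm:surj} and Lemma~\ref{lem:glue}. The condition in the third is necessary, since the cycle of $a$ is the graph of $\bar a$. If $M$ satisfies it, the proofs of Lemma~\ref{lem:etale} and Proposition~\ref{prop:indep} show that the action of $(Z,\theta,g)$ on $M$ does not depend on $\theta$. So an element of $\Q(F,X)\cong\bigoplus_x\GW(F(x))$ acts through its ranks, that is, through its image in $\Cor(F,X)$. We conclude as in Theorem~\ref{thm:main}(2).
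\end{proof}

\begin{rem}\label{rem:sharp}
The following examples show the limits of these results.
\begin{enumerate}
\item On the sheaf $\Os$ put $a^*f=\operatorname{Tr}_{Z/U}(J(a)\cdot g^*f)$. This is a generically injective stable $\ZF_*$-sheaf. The correspondence $\qf{u^2}$ acts as multiplication by $u^2$, so there are no compatible MW-transfers.
\item Let $P(U)$ be the Grothendieck group of the monoid of similarity classes of oriented correspondences from $U$ to $\Spec k$. Composition makes $P$ a strongly stable $\ZF_*$-presheaf, and $P_{\Nis}$ is strongly stable by Remark~\ref{rem:hensel}. Its value on a field is free on the connected classes. So over $k(t)$ the element $\qf t+\qf{-t}-\qf1-\qf{-1}$ of the kernel of $\D$ acts nontrivially.
\item Theorem~\ref{thm:surj} fails for general sources. The support of a framed correspondence from $\PP^1$ to $\PP^1$ has finite image in $\A^n$. So its image in $\PP^1\times\PP^1$ is geometrically a union of graphs. Hence the hyperbolic class on the curve $y^2=x$ is not in the image of $\D$. We do not know whether the theorem holds for Zariski local sources.
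\end{enumerate}
\end{rem}

\section{Homology sheaves}\label{sec:homology}

We use the theorem of Garkusha and Panin \cite{GPhi}: the sheaf associated with a homotopy invariant stable $\ZF_*$-presheaf is generically injective and strictly homotopy invariant.

\begin{dfn}
For a presheaf $P$ let $\HH_i(P)$ be the $i$-th homology sheaf of $C_*P=P(\Delta^\bullet\times-)$. Put $\HH_i^{\ZF}(X)=\HH_i(\ZF(X))$ and $\HH_i^{\MW}(X)=\HH_i(\wCor(-,X))$.

A homotopy $H\in\Fr_n(\A^1\times U,X)$ is \emph{small} if its support maps to $\A^1\times Z_0$ for some closed $Z_0\subset U\times X$ finite over $U$. In this case $\D(H)$ is pulled back from $U$, by homotopy invariance of cohomology with supports. We write $\sim$ for the congruence on $\ZF_n(U,X)$ generated by identifying the two ends of small homotopies.
\end{dfn}

\begin{lem}\label{lem:small}
\leavevmode
\begin{enumerate}
\item For $a\in\Fr_n(U,X)$ we have $a\circ\sigma_U\sim\sigma_X\circ a$.
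\item If $F$ is a field and $c\in\Fr_n(F,X)$ has degree one and square Jacobian, then $c\sim\sigma_X^n\circ\bar c$.
\end{enumerate}
In particular, homotopy invariant stable $\ZF_*$-sheaves are strongly stable.
\end{lem}
\begin{proof}
(1) Let $\mathrm{GL}_{n+1}$ act simultaneously on the ambient affine space and on the framing. The two correspondences differ by a permutation matrix, and $\sigma_X\circ a$ is fixed by $\operatorname{diag}(1,\dots,1,-1)$. So they differ by an element of $\mathrm{SL}_{n+1}(k)$. A path from this element to the identity gives a small homotopy.

(2) We may assume $n\geqslant1$. Translate the support to the origin. The homotopy $(\phi(tx)/t,g(tx))$ makes $\phi$ linear and $g$ constant. Elementary matrices reduce the framing to $(J(c)x_1,x_2,\dots,x_n)$. All these homotopies are small.

It remains to show $\qf{u^2}\sim\qf1$ in level one, with $g$ constant. Write $\{P\}$ for the correspondence framed by a polynomial $P$. Polynomials with the same leading term are joined by a linear homotopy. Therefore
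\[
\{z^3\}\sim\{z^2(z+u)\}\sim\{uz^2\}+\qf{u^2},\qquad \{uz^2\}\sim\{z(uz-1)\}\sim\qf{-1}+\qf1,
\]
where the component of $z^2(z+u)$ at the origin is deformed by $z^2(tz+u)$. So the class of $\qf{u^2}$ does not depend on $u$.

The last assertion follows from (2) and generic injectivity.
\end{proof}

\begin{cor}\label{cor:homology}
For $X\in\Sm_k$ the morphism $\HH_i^{\ZF}(X)\to\HH_i^{\MW}(X)$ is an isomorphism for $i=0$ and an epimorphism for $i=1$.
\end{cor}
\begin{proof}
Let $R$ and $N$ be the presheaf kernel and cokernel of $\ZF(X)\to\wCor(-,X)$. By the long exact sequences of homology, it suffices to prove that $\HH_*(N)=0$ and $\HH_0(R)=0$.

The presheaf $N$ is stable, so the homology presheaves of $C_*N$ are homotopy invariant and stable. Their sheaves are strictly homotopy invariant, and hence the complex $(C_*N)_{\Nis}$ is $\A^1$-local. It is $\A^1$-equivalent to $N_{\Nis}$, which is zero by Theorem~\ref{thm:surj}. So it is acyclic.

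Let $R'\subset R$ be the image of $i_0^*-i_1^*\colon R(\A^1\times-)\to R$, and put $E=\ZF(X)/R'$. If $H$ is a section of $\ZF(X)$ over $\A^1\times U$ with $\D(H)$ pulled back from $U$, then its two ends agree in $E(U)$. This applies to small homotopies and to their composites $b\circ H$ with sections $b$ of $\ZF(X)$. By Lemma~\ref{lem:small}(1) the presheaf $E$ is stable. So is its homotopy invariant subpresheaf $R/R'$. In the exact sequence
\[
0\to\HH_0(R)\to E_{\Nis}\to\wZ(X)
\]
the outer sheaves are therefore generically injective, and so is $E_{\Nis}$.

Strong stability of $E_{\Nis}$ can now be tested on correspondences whose source is a field. By Remark~\ref{rem:hensel}(1) it can be tested on sections coming from $\ZF(X)$. So it follows from Lemma~\ref{lem:small}(2). By Corollary~\ref{cor:universal} the map $\ZF(X)\to E_{\Nis}$ kills $R$. Hence $\HH_0(R)=0$.
\end{proof}

\begin{thebibliography}{99}

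\bibitem{AN} A. Ananyevskiy, A. Neshitov. Framed and MW-transfers for homotopy modules. {\em Selecta Math. (N.S.)} 25 (2019).

\bibitem{BF} T. Bachmann, J. Fasel. On the effectivity of spectra representing motivic cohomology theories. arXiv:1710.00594.

\bibitem{BY} T. Bachmann, M. Yakerson. Towards conservativity of $\mathbb{G}_m$-stabilization. {\em Geom. Topol.} 24 (2020), 1969--2034.

\bibitem{Balmer} P. Balmer. Witt cohomology, Mayer--Vietoris, homotopy invariance and the Gersten conjecture. {\em $K$-Theory} 23 (2001), 15--30.

\bibitem{BT} H. Bass, J. Tate. The Milnor ring of a global field. {\em Algebraic $K$-theory II}, Lecture Notes in Math. 342, Springer, 1973.

\bibitem{CF} B. Calm\`es, J. Fasel. The category of finite MW-correspondences. arXiv:1412.2989. Also a chapter of {\em Milnor--Witt motives}, arXiv:2004.06634.

\bibitem{ClF} L. Claborn, R. Fossum. Generalizations of the notion of class group. {\em Illinois J. Math.} 12 (1968), 228--253.

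\bibitem{DF} F. D\'eglise, J. Fasel. MW-motivic complexes. arXiv:1708.06095. Also a chapter of {\em Milnor--Witt motives}, arXiv:2004.06634.

\bibitem{EHKSY1} E. Elmanto, M. Hoyois, A. Khan, V. Sosnilo, M. Yakerson. Motivic infinite loop spaces. {\em Camb. J. Math.} 9 (2021).

\bibitem{EHKSY2} E. Elmanto, M. Hoyois, A. Khan, V. Sosnilo, M. Yakerson. Framed transfers and motivic fundamental classes. {\em J. Topol.} 13 (2020).

\bibitem{EK} E. Elmanto, H. Kolderup. On modules over motivic ring spectra. {\em Ann. $K$-Theory} 5 (2020).

\bibitem{Fasel} J. Fasel. Lectures on Chow--Witt groups. {\em Motivic homotopy theory and refined enumerative geometry}, Contemp. Math. 745, Amer. Math. Soc., 2020.

\bibitem{Feld} N. Feld. Milnor--Witt homotopy sheaves and Morel generalized transfers. {\em Adv. Math.} 393 (2021).

\bibitem{GP} G. Garkusha, I. Panin. Framed motives of algebraic varieties (after V. Voevodsky). {\em J. Amer. Math. Soc.} 34 (2021).

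\bibitem{GPhi} G. Garkusha, I. Panin. Homotopy invariant presheaves with framed transfers. {\em Camb. J. Math.} 8 (2020).

\bibitem{Kelly} S. Kelly. Voevodsky motives and $l$dh-descent. {\em Ast\'erisque} 391 (2017).

\bibitem{MorelW} F. Morel. Sur les puissances de l'id\'eal fondamental de l'anneau de Witt. {\em Comment. Math. Helv.} 79 (2004).

\bibitem{Morel} F. Morel. $\A^1$-algebraic topology over a field. Lecture Notes in Math. 2052, Springer, 2012.

\bibitem{Nesh} A. Neshitov. Framed correspondences and the Milnor--Witt $K$-theory. {\em J. Inst. Math. Jussieu} 17 (2018).

\bibitem{SV} A. Suslin, V. Voevodsky. Relative cycles and Chow sheaves. {\em Cycles, transfers, and motivic homology theories}, Ann. of Math. Stud. 143, Princeton Univ. Press, 2000.

\bibitem{V} V. Voevodsky. Notes on framed correspondences. Unpublished notes, 2001.

\end{thebibliography}

\end{document}
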